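\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Cseen}{\hat C_{\rm seen}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the sample complexity\\ of the distinct elements problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Yang determined, in most regimes, how many draws from an urn of $k$ balls are needed to estimate its number of colors with additive error $\Delta$. We give a short, self-contained proof of their upper and lower bounds. The estimator is a Fourier integral, and the main lower bound comes from the interpolation formulas of Lagrange and Newton. The proof also closes the two gaps in their result: the sample complexity has order $\frac{k}{\log k}\log\frac k\Delta+k\log^+\frac{k}{\Delta^2}$ for all $1\le\Delta\le(\frac12-\delta)k$.
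\end{abstract}

\tableofcontents

\section{The \textsf{Distinct Elements} problem}

This paper concerns a basic question about sampling from a finite population:
\begin{quote}
\emph{An urn holds $k$ colored balls. How many random draws does it take to learn, approximately, the number $C$ of colors present?}
\end{quote}
The colors may stand for species in a habitat or for values in a column of a database. Wu and Yang \cite{WY} answered the question up to constant factors for most levels of accuracy. Our aim is to prove their result by simpler means.

\subsection{Main results}

Throughout, $k\ge3$ is known, and draws are uniform and with replacement unless stated otherwise.

\begin{definition}
For an integer $\Delta\ge1$, let $n^*(k,\Delta)$ be the least $n$ for which some integer-valued estimator $\hat C$, given the colors of $n$ draws, satisfies $\P[|\hat C-C|\ge\Delta]\le0.1$ on every $k$-ball urn. Let $R^*(k,n)$ be the minimax value of $\E(\hat C-C)^2$ with $n$ draws.
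\end{definition}

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,\frac12)$. For $1\le\Delta\le(\frac12-\delta)k$, with constants depending only on $\delta$,
\begin{equation}\label{eq:main}
n^*(k,\Delta)\asymp\frac{k}{\log k}\log\frac k\Delta+k\log^+\frac k{\Delta^2}.
\end{equation}
For sampling without replacement, the same holds with the second term deleted. Moreover, for all $n$ and with absolute constants,
\begin{equation}\label{eq:mse}
R^*(k,n)=k^2e^{-\Theta(\rho)},\qquad
\rho=\Big(1\vee\frac{n\log k}{k}\Big)\wedge\Big(\log k\vee\frac nk\Big).
\end{equation}
\end{theorem}

The main result of \cite{WY} consists of \eqref{eq:mse} and the middle column of Table~\ref{tab:main}. Theorem~\ref{thm:main} contains every entry of that column. It also settles two ranges which, to our knowledge, had remained open.

\begin{description}
\item[Error near $\sqrt k$:] The extra factor $\log\log k$ in the upper bound is unnecessary. Thus $O(k)$ draws suffice if and only if $\Delta=\Omega(\sqrt k)$.
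\item[Error near $k/2$:] Order $k/\log k$ draws are needed to improve by any fixed fraction of $k$ on the blind guess $k/2$.
\end{description}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\toprule
Range of $\Delta$ & Bounds in \cite{WY} & Theorem~\ref{thm:main}\\
\midrule
$[1,\sqrt k(\log k)^{-\delta}]$ & $\Theta(k\log\frac k{\Delta^2})$ & the same\\
\midrule
$[\sqrt k(\log k)^{-\delta},k^{1/2+\delta}]$ & $\Omega(k(1\vee\log\frac k{\Delta^2}))$ & $\Theta(k(1\vee\log\frac k{\Delta^2}))$\\
 & $O\big(k\log\frac{\log k}{1\vee\log(\Delta^2/k)}\big)$ & \\
\midrule
$[k^{1/2+\delta},ck]$ & $\Theta(\frac k{\log k}\log\frac k\Delta)$ & the same\\
\midrule
$[ck,(\frac12-\delta)k]$ & at least $ke^{-O(\sqrt{\log k\log\log k})}$, from \cite{RRSS} & $\Theta(\frac k{\log k})$\\
 & $O(\frac k{\log k})$ & \\
\bottomrule
\end{tabular}
\caption{Bounds on $n^*(k,\Delta)$. Here $c$ and $\delta$ are small positive constants.}
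\label{tab:main}
\end{table}

The proof uses the mean value property of analytic functions, the interpolation formulas of Lagrange and Newton, and textbook probability. It relies on none of the results discussed next.

\subsection{Related work}

\paragraph{Statistics literature}
The closest work is \cite{WY}, whose framework of Poisson sampling and linear estimators we keep. Its upper bounds come from two polynomial constructions. One is analyzed through discrete Chebyshev polynomials and the least singular value of a Vandermonde matrix. The other needs uniform asymptotics of Stirling numbers and a variance estimate in three regimes. Proposition~\ref{prop:general} and Lemma~\ref{lem:weight} below replace all of these steps. The lower bounds in \cite{WY} combine a $\chi^2$ computation with theorems imported from \cite{WYsupp} and \cite{RRSS}. We prove them directly.

Unbiased and alternating-series estimators for species problems go back to Goodman \cite{Goodman} and to Good and Toulmin \cite{GT}. When each ball is revealed independently with a fixed probability, Polyanskiy and Wu \cite{PW} found the minimax risk up to logarithmic factors. They use convex duality and complex analysis, and their estimator solves a linear program. Jana, Polyanskiy and Wu \cite{JPW} extended the method to the whole profile of the urn. As in \cite{JPW}, we encode a pair of priors by a generating function and control their means through the coefficients of its derivative.

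\paragraph{Computer science literature}
Raskhodnikova, Ron, Shpilka and Smith \cite{RRSS} derived lower bounds for this problem from moment conditions on integer-valued random variables. For the support size of a general distribution, the order $k/\log k$ is due to Valiant and Valiant \cite{VV}, and the dependence on the accuracy to Wu and Yang \cite{WYsupp}. Our Theorem~\ref{thm:large} follows the moment-matching strategy of these papers. Complex analysis has also been used for the related problem of population recovery \cite{MS,DOS,PSW}.

\paragraph{Analysis literature}
Two of our tools are borrowed. The weight in Lemma~\ref{lem:weight} is the quenching function of the Carleman--Goluzin--Krylov formula, which recovers an analytic function from its values on a boundary arc \cite{Aiz}. Lemma~\ref{lem:priors} adapts the polynomials with square exponents and a high-order zero at $1$ of Borwein, Erd\'elyi and K\'os \cite{BEK}. The trade-off between degree, order of vanishing and coefficient size that it exploits also belongs to that line of work; see \cite{Erd}.

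\subsection{Organization}
Section~\ref{sec:upper} constructs the estimator and Section~\ref{sec:lower} proves two lower bounds. Section~\ref{sec:table} deduces Theorem~\ref{thm:main}. Appendix~\ref{app} contains the routine passages between sampling models.

\subsection{Notations}
The sampling ratio is $\lambda=n/k$. Logarithms are natural, $\vee$ and $\wedge$ denote maximum and minimum, $\log^+x=0\vee\log x$, and $\ii=\sqrt{-1}$. We write $x\lesssim y$ for $x=O(y)$ and $x\asymp y$ for $x=\Theta(y)$. For a polynomial $g$, let $\|g\|$ be the sum of the absolute values of its coefficients, so that $\|g_1g_2\|\le\|g_1\|\|g_2\|$.

\section{Linear estimators via Fourier integrals}\label{sec:upper}

In this section the number of draws is $\Poi(n)$, for a real $n>0$. List the multiplicities of the colors as $a_1,\dots,a_k$, padding with zeros, so that $C=k-\#\{i:a_i=0\}$. The observed counts $N_i\sim\Poi(\lambda a_i)$ are independent. Let $\Phi_j$ be the number of colors seen exactly $j\ge1$ times, and let $\Cseen=\sum_{j\ge1}\Phi_j$. We use
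\begin{equation}\label{eq:est}
\tilde C=k-\sum_{i=1}^kf(N_i)=k-f(0)(k-\Cseen)-\sum_{j\ge1}f(j)\Phi_j,
\end{equation}
where $f(N_i)$ should estimate $\mathbf 1\{a_i=0\}$. The second expression shows that $\tilde C$ depends only on the data.

\subsection{Performance guarantee for general weights}

If $N\sim\Poi(\lambda a)$, then $\E z^N=e^{\lambda a(z-1)}$ for every complex $z$. In particular,
\begin{equation}\label{eq:pgf}
\E(\ii\theta/\lambda)^N=e^{-\lambda a}e^{\ii a\theta}.
\end{equation}
Since $a$ is an integer, averaging the right side over $\theta\in[-\pi,\pi]$ gives exactly $\mathbf 1\{a=0\}$. The statistic on the left is bounded by $1$ only when $|\theta|\le\lambda$. We therefore keep only those frequencies, and use a weight to make the others negligible.

\begin{prop}\label{prop:general}
Let $G:[-\pi,\pi]\to\mathbb C$ be bounded and measurable, with
\begin{equation}\label{eq:reproduce}
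\frac1{2\pi}\int_{-\pi}^{\pi}G(\theta)e^{\ii a\theta}\,d\theta=\mathbf 1\{a=0\},\qquad a=0,1,2,\dots
\end{equation}
Put $\tau=\lambda\wedge\pi$ and define $\tilde C$ by \eqref{eq:est} with
\[
f(j)=\re\frac1{2\pi}\int_{-\tau}^{\tau}G(\theta)\Big(\frac{\ii\theta}\lambda\Big)^j d\theta .
\]
Let $I_{\rm in}$ and $I_{\rm out}$ be the integrals of $|G|/(2\pi)$ over $|\theta|\le\tau$ and over $\tau<|\theta|\le\pi$. Then
\[
\E(\tilde C-C)^2\le k^2I_{\rm out}^2+ke^{\tau-\lambda}I_{\rm in}^2 .
\]
\end{prop}

\begin{proof}
Let $N\sim\Poi(\lambda a)$. By \eqref{eq:pgf} and \eqref{eq:reproduce},
\[
\E f(N)=\mathbf 1\{a=0\}-e^{-\lambda a}\re\frac1{2\pi}\int_{\tau<|\theta|\le\pi}G(\theta)e^{\ii a\theta}\,d\theta,
\]
so the bias of $f(N)$ is at most $I_{\rm out}$ in absolute value. Its variance is zero if $a=0$. If $a\ge1$, the bound $|f(j)|\le I_{\rm in}(\tau/\lambda)^j$ gives
\[
\E f(N)^2\le I_{\rm in}^2e^{-a(\lambda-\tau^2/\lambda)}\le I_{\rm in}^2e^{\tau-\lambda}.
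\]
Now add the biases and the variances of the $k$ independent terms.
\end{proof}

\subsection{Weights concentrated on an arc}

For $\lambda\ge\pi$ no frequency is discarded, and we can take $G=1$. For $\lambda<\pi$ we use the following classical weight.

\begin{lemma}\label{lem:weight}
For $0<\lambda<\pi$ and $K\ge1$, there is a function $G$ satisfying \eqref{eq:reproduce} with
\[
|G(\theta)|=\begin{cases}K^{1-\lambda/\pi},&|\theta|<\lambda,\\ K^{-\lambda/\pi},&\lambda<|\theta|\le\pi.\end{cases}
\]
\end{lemma}

\begin{proof}
Using principal logarithms, set
\[
h(z)=\frac{\log(1-e^{-\ii\lambda}z)-\log(1-e^{\ii\lambda}z)}{\pi\ii},\qquad G(\theta)=K^{h(e^{\ii\theta})}.
\]
The function $h$ is analytic in the open unit disk and continuous on the closed disk except at $e^{\pm\ii\lambda}$. It satisfies $h(0)=0$ and $|\re h|\le1$. Hence $z^aK^{h(z)}$ is bounded, and its mean on each circle $|z|=r<1$ is $\mathbf 1\{a=0\}$. Letting $r\to1$ gives \eqref{eq:reproduce} by bounded convergence. Finally, $\arg(1-e^{\ii t})=(t-\pi)/2$ for $0<t<2\pi$. It follows that $\re h(e^{\ii\theta})=\mathbf 1\{|\theta|<\lambda\}-\lambda/\pi$ for $\theta\in[-\pi,\pi]\setminus\{\pm\lambda\}$.
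\end{proof}

\begin{theorem}\label{thm:upper}
With $\Poi(\lambda k)$ draws, there is an estimator of the form \eqref{eq:est} such that, on every urn,
\[
\E(\tilde C-C)^2\le k^2e^{-\psi(\lambda)},\qquad
\psi(\lambda)=\begin{cases}\frac\lambda\pi\log k,&\lambda\le\pi,\\ \log k+\lambda-\pi,&\lambda\ge\pi.\end{cases}
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:general}. If $\lambda\ge\pi$, take $G=1$. Then $I_{\rm out}=0$ and $I_{\rm in}=1$, so the bound is $ke^{\pi-\lambda}$. If $\lambda<\pi$, take $G$ from Lemma~\ref{lem:weight} with $K=\sqrt k$. The bound is then
\[
k^{2-\lambda/\pi}\Big[\Big(1-\frac\lambda\pi\Big)^2+\Big(\frac\lambda\pi\Big)^2\Big]\le k^{2-\lambda/\pi}.\qedhere
\]
\end{proof}

\begin{remark}[An unbiased estimator]
For $\lambda\ge\pi$ the estimator is
\begin{equation}\label{eq:sinc}
\tilde C=\Cseen+\frac13\Big(\frac\pi\lambda\Big)^2\Phi_2-\frac15\Big(\frac\pi\lambda\Big)^4\Phi_4+\frac17\Big(\frac\pi\lambda\Big)^6\Phi_6-\cdots.
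\end{equation}
It is unbiased and has variance at most $k$. Wu and Yang observe that their interpolating polynomials cannot attain this variance with $O(k)$ draws \cite[Section 2.4]{WY}. Formula \eqref{eq:sinc} avoids the obstruction because it interpolates $\mathbf 1\{a=0\}$ by $\sin(\pi a)/(\pi a)$.
\end{remark}

\begin{remark}[Running time]
As in \cite{WY}, the optimal rates are attained in $O(n)$ operations, where we count an elementary function as one operation. This is clear for \eqref{eq:sinc}. For $1/\log k\lesssim\lambda<\pi$, take $K=k^{1/4}$. The risk bound becomes $k^{2-\lambda/(2\pi)}$, which changes only the constants in Theorem~\ref{thm:main}.

To retain this bound up to a constant factor, it suffices to integrate $(G/|G|)(\ii\theta/\lambda)^j$ over $|\theta|<\lambda$ with error $O(1/K)$. The phase of $G$ there is the increasing function
\[
\frac{\log K}\pi\log\frac{\sin((\lambda+\theta)/2)}{\sin((\lambda-\theta)/2)}.
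\]
On $|\theta|\le\lambda(1-1/K)$ the integrand therefore has total variation $O(\log^2k)$, uniformly in $j$, and a Riemann sum with $O(K\log^2k)$ nodes is accurate enough. A sample of size $O(n)$ has only $O(\sqrt n)$ nonzero $\Phi_j$. The total cost is $O(n+\sqrt n\,k^{1/4}\log^2k)=O(n)$.
\end{remark}

\section{Optimality of the sample complexity}\label{sec:lower}

From now on the number of draws is exactly $n$. The first lower bound handles $\Delta\lesssim\sqrt k$. It rests on the standard observation that independent coin flips attached to undrawn balls cannot be predicted.

\begin{theorem}\label{thm:small}
For all $n$ and $\Delta$, we have $R^*(k,n)\ge\frac k8e^{-2\lambda}$ and $n^*(k,\Delta)\ge\frac k2\log\frac k{64\Delta^2}$.
\end{theorem}

\begin{proof}
Color the first ball white. For each other ball, flip a fair coin to decide whether it is white or has a color of its own. Let $W$ be the number of these $k-1$ balls that are never drawn. Given which balls are drawn and their colors, $\hat C$ is fixed, while $C$ is a constant plus a $\mathrm{Binomial}(W,\frac12)$ variable. Thus $\E(\hat C-C)^2\ge\E W/4$. The first claim follows from
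\[
\E W=(k-1)(1-1/k)^n\ge\tfrac k2e^{-2\lambda}.
\]

Suppose that $n\le\frac k2\log\frac k{64\Delta^2}$, so that $\E W\ge32\Delta^2$. The indicators summed in $W$ are negatively correlated, because $1-2/k\le(1-1/k)^2$. Hence $\operatorname{Var}W\le\E W$, and Chebyshev's inequality gives $\P[W\ge16\Delta^2]\ge\frac78$. Every atom of $\mathrm{Binomial}(W,\frac12)$ has mass at most $W^{-1/2}$. So when $W\ge16\Delta^2$, the conditional probability of $|\hat C-C|<\Delta$ is at most $2\Delta/\sqrt W\le\frac12$. The estimator therefore fails with probability at least $\frac7{16}>0.1$ on some urn.
\end{proof}

For the second lower bound we draw the multiplicities of the colors independently from one of two laws. Lemma~\ref{lem:priors} provides laws with many equal moments but different masses at zero. Lemma~\ref{lem:swap} shows that switching the law of one color is almost undetectable. We then switch the colors one at a time.

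\begin{lemma}\label{lem:priors}
For each $\delta\in(0,\frac12)$ there is an integer $B$ with the following property. For all integers $\ell,s\ge1$, there are random variables $U,V$ with values in $\{0,1,\dots,Bs\ell^2\}$ whose first $s\ell$ moments agree, and such that
\[
\P[V=0]=0,\qquad \P[U=0]\ge\frac{8^{1-s}}{1+\delta}\,\E U .
\]
\end{lemma}

\begin{proof}
Let $A\ge4$ be an integer, and consider the $\ell+2$ nodes $S=\{1,A\}\cup\{A^2j^2:1\le j\le\ell\}$. By Lagrange's formula, every polynomial $p$ of degree at most $\ell+1$ satisfies
\[
p(0)=\sum_{a\in S}w_ap(a),\qquad w_a=\prod_{b\in S\setminus\{a\}}\frac b{b-a}.
\]
Taking $p(x)=\binom xj$ for $0\le j\le\ell+1$ shows that $g(z)=1-\sum_{a\in S}w_az^a$ is divisible by $(1-z)^{\ell+2}$.

We bound $\|g'\|=\sum_{a\in S}a|w_a|$. The nodes $1$ and $A$ each contribute at most
\[
\Big(1-\frac1A\Big)^{-1}\prod_{j=1}^\ell\Big(1-\frac1{Aj^2}\Big)^{-1}\le\frac1{1-3/A}.
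\]
The node $a=A^2j^2$ contributes
\[
\frac a{a-1}\cdot\frac A{a-A}\prod_{\substack{1\le i\le\ell\\ i\ne j}}\frac{i^2}{|i^2-j^2|}
=\frac a{a-1}\cdot\frac A{a-A}\cdot\frac{2\,(\ell!)^2}{(\ell-j)!\,(\ell+j)!}
\le2\cdot\frac{2A}a\cdot2=\frac8{Aj^2}.
\]
Thus $\|g'\|\le\frac2{1-3/A}+\frac{16}A$. Fix $A$, depending only on $\delta$, so that this is at most $2(1+\delta)$, and put $B=A^2$. Then also $\|g\|\le1+\|g'\|\le4$.

Now write $Q(z)=g(z)^s=\sum_aq_az^a$. This polynomial has degree $Bs\ell^2$ and constant term $q_0=1$, and
\[
\|Q'\|\le s\|g\|^{s-1}\|g'\|\le2(1+\delta)8^{s-1}.
\]
Its zero at $1$ has order greater than $s\ell$, so $\sum_aq_a\binom aj=0$ for $0\le j\le s\ell$. In particular, the positive and negative parts of $(q_a)$ have the same total mass $Z$. Divide them by $Z$ to get the laws of $U$ and $V$, respectively. Then the first $s\ell$ moments agree, $\P[V=0]=0$, $\P[U=0]=1/Z$, and $\E U=\E V=\|Q'\|/(2Z)$.
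\end{proof}

\begin{lemma}\label{lem:swap}
Let $U,V$ take values in $\{0,\dots,M\}$ and have the same first $L$ moments, and suppose that $4e\lambda M\le L$. Take a $k$-ball urn with at least $M$ white balls, paint $a$ of the white balls red, and draw $n$ balls, with or without replacement. Let $F(a)$ be the probability of a fixed event determined by the observed colors. Then
\[
|\E F(U)-\E F(V)|\le2^{-L}.
\]
\end{lemma}

\begin{proof}
Number $M$ of the white balls $1,\dots,M$. For a set $T$ of them, let $X_T$ be the indicator of the event when exactly the balls in $T$ are painted. We use the same sequence of drawn balls for every $T$. By symmetry $\E X_T=F(|T|)$, so Newton's formula reads
\[
F(a)=\sum_{j=0}^Md_j\binom aj,\qquad d_j=\E\sum_{T\subseteq\{1,\dots,j\}}(-1)^{j-|T|}X_T .
\]
If one of the balls $1,\dots,j$ is not drawn, its color is irrelevant, and the terms of the last sum cancel in pairs. All $j$ balls are drawn with probability at most $\lambda^j$. With replacement, this is a union bound over the times at which they are drawn. Without replacement, the probability is $\binom nj/\binom kj\le\lambda^j$. Hence $|d_j|\le(2\lambda)^j$.

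The terms with $j\le L$ have equal expectations under $U$ and $V$. Therefore
\[
|\E F(U)-\E F(V)|\le\sum_{j>L}(2\lambda)^j\binom Mj\le\sum_{j>L}\Big(\frac{2e\lambda M}L\Big)^j\le2^{-L}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:large}
For each $\delta\in(0,\frac12)$ there are $\gamma\in(0,1)$ and $k_0$ with the following property. Let $k\ge k_0$, let $s\ge1$ be an integer with $8^{s-1}\le k^{1/4}$, and let $n\le\gamma sk/\log k$. Then for every estimator based on $n$ draws, with or without replacement, some $k$-ball urn has
\[
\P[|\hat C-C|\ge D]\ge\tfrac13,\qquad D=(\tfrac12-\delta)8^{1-s}k.
\]
\end{theorem}

\begin{proof}
Below, $k$ is large in terms of $\delta$, and all estimates are uniform in $s$ and $n$. Take $U,V$ from Lemma~\ref{lem:priors} with $\ell=\lceil3(\log k)/s\rceil$. Put $L=s\ell$ and $M=Bs\ell^2=BL^2/s$. Since $s\le\log k$, we have $3\log k\le L\le4\log k$ and $M\le16B\log^2k$. With $\gamma=1/(16eB)$, it follows that $4e\lambda M\le L^2/(4\log k)\le L$.

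Let $\mu=\E U=\E V\in[1,M]$ and $m=\lfloor(1-\delta)k/\mu\rfloor\le k$. For $0\le t\le m$, define a random urn as follows. Choose $a_1,\dots,a_m$ independently, the first $t$ distributed as $U$ and the others as $V$. Give color $i$ to $a_i$ balls, and leave the rest of the $k$ balls white. If $\sum_ia_i>k$, make all the balls white instead. Write $\P_t$ for the joint law of this urn and the sample. By Hoeffding's inequality, any fixed subfamily of the $a_i$ has sum greater than $k-M$ with probability at most
\begin{equation}\label{eq:overflow}
\exp\Big(-\frac{2(\delta k-M)^2}{kM^2}\Big)\le k^{-2}.
\end{equation}

\emph{The samples are close.} Let $\mathcal E=\{\hat C>m-D\}$. The family $(a_i)_{i\ne t}$ has the same law under $\P_{t-1}$ and $\P_t$. Condition on it. If its sum is at most $k-M$, then Lemma~\ref{lem:swap} applies, with color $t$ as red. By \eqref{eq:overflow},
\[
|\P_t[\mathcal E]-\P_{t-1}[\mathcal E]|\le2^{-L}+k^{-2}\le2k^{-2}.
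\]
Summing over $t$ gives
\begin{equation}\label{eq:close}
\P_0[\mathcal E^c]+\P_m[\mathcal E]\ge1-2/k.
\end{equation}

\emph{The numbers of colors are far apart.} Under $\P_0$ every $a_i$ is positive, so $C\ge m$ with probability $1-o(1)$ by \eqref{eq:overflow}. Under $\P_m$ we have $C\le m+1-Y$, where $Y=\#\{i:a_i=0\}$. This binomial variable has variance at most $k$, and by Lemma~\ref{lem:priors},
\[
\E Y\ge\frac{(1-\delta)k-M}{1+\delta}\,8^{1-s}\ge(1-2\delta+\delta^2)8^{1-s}k\ge2D+\delta^2k^{3/4}.
\]
By Chebyshev's inequality, $C\le m-2D$ with probability $1-o(1)$ under $\P_m$.

Outside events of probability $o(1)$, the error is thus at least $D$ on $\mathcal E^c$ under $\P_0$, and on $\mathcal E$ under $\P_m$. By \eqref{eq:close}, one of the two random urns yields such an error with probability at least $\frac12-o(1)$. So does one of its realizations.
\end{proof}

\section{Proof of the results in Table~\ref{tab:main}}\label{sec:table}

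We now prove Theorem~\ref{thm:main}, of which the rows of the table are special cases. Lemma~\ref{lem:fixed} in the appendix transfers Theorem~\ref{thm:upper} to a fixed sample size: some integer-valued estimator based on $n$ draws satisfies, on every urn,
\begin{equation}\label{eq:fixed}
\E(\hat C-C)^2\le8k^2e^{-\psi(\lambda/2)}.
\end{equation}

\begin{itemize}
\item \emph{Upper bound in \eqref{eq:main}.} Let $x$ solve $\psi(x)=2\log(10k/\Delta)$. By \eqref{eq:fixed} and Markov's inequality, $n^*\le\lceil2kx\rceil$. Note that $\log(10k/\Delta)\lesssim\log(k/\Delta)$, since $\Delta\le k/2$. If $\Delta\ge10\sqrt k$, then $x=2\pi\log(10k/\Delta)/\log k$, as required. Otherwise $x=\pi+\log(100k/\Delta^2)$ and $\log k\lesssim\log(k/\Delta)$, which again gives the bound.

\item \emph{Lower bound in \eqref{eq:main}.} Constants in this step may depend on $\delta$. For $k\ge k_0$, apply Theorem~\ref{thm:large} with the largest integer $s$ such that $8^{s-1}\le k^{1/4}\wedge\big((\frac12-\delta)k/\Delta\big)$. Then $s\ge1$ and $D\ge\Delta$, and maximality gives $s\gtrsim\log(k/\Delta)$. Hence
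\begin{equation}\label{eq:first}
n^*\gtrsim\frac k{\log k}\log\frac k\Delta .
\end{equation}
For $k<k_0$, \eqref{eq:first} follows from $n^*\ge1$. Indeed $2\Delta\le k-1$, so no blind guess is correct for both $C=1$ and $C=k$. The second term of \eqref{eq:main} is nonzero only if $\Delta<\sqrt k$. In that case \eqref{eq:first} gives $n^*\gtrsim k$, and Theorem~\ref{thm:small} gives $k\log(k/\Delta^2)\le2n^*+k\log64\lesssim n^*$.

\item \emph{Sampling without replacement.} The proof of \eqref{eq:first} applies unchanged. By Appendix~\ref{app}, the sample complexity is at most $k\wedge n^*$, which is $O(\frac k{\log k}\log\frac k\Delta)$.

\item \emph{Upper bound in \eqref{eq:mse}.} The guess $\lceil k/2\rceil$ shows that $R^*\le k^2/4$. Combine this with \eqref{eq:fixed}, and note that $\rho\asymp1\vee\psi(\lambda/2)$.

\item \emph{Lower bound in \eqref{eq:mse}.} Take $\gamma$ and $k_0$ from Theorem~\ref{thm:large} with $\delta=\frac14$. If $k\ge k_0$ and $\lambda\le\gamma/(4\log8)$, that theorem applies with $s=1+\lfloor\lambda(\log k)/\gamma\rfloor=O(\rho)$ and gives $R^*\ge k^2\,64^{1-s}/48$. In all other cases $\log k+\lambda=O(\rho)$, and Theorem~\ref{thm:small} gives the claim. \qed
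\end{itemize}

\appendix
\section{Passing between sampling models}\label{app}

Both reductions here are standard; compare \cite[Appendix A]{WY}.

\begin{lemma}\label{lem:fixed}
Some integer-valued estimator based on exactly $n$ draws satisfies \eqref{eq:fixed}.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Otherwise, generate an independent $N\sim\Poi(n/2)$. If $N\le n$, apply the estimator of Theorem~\ref{thm:upper} to the first $N$ draws, and if $N>n$, output $0$. The mean squared error is at most $k^2e^{-\psi(\lambda/2)}+k^2\P[N>n]$. Since $\psi(x)\le kx/3$ for $k\ge3$,
\[
\P[N>n]\le2^{-n}\E2^N=(\sqrt e/2)^n\le e^{-n/6}\le e^{-\psi(\lambda/2)}.
\]
If a deterministic estimator is wanted, average the output over $N$. By Jensen's inequality this does not increase the risk. Finally, round to a nearest integer. Since $C$ is an integer, rounding at most doubles the error.
\end{proof}

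Next, $n\le k$ draws without replacement can simulate $n$ draws with replacement. Suppose that $d$ of the given balls have been used so far. With probability $d/k$ output a uniformly chosen one of these, and otherwise output the next unused ball. Each output is uniform on the urn and independent of the earlier ones. Since $k$ draws without replacement reveal $C$ exactly, the sample complexity in that model is at most $k\wedge n^*(k,\Delta)$.

\begin{thebibliography}{RRSS09}

\bibitem[Aiz93]{Aiz}
L.~Aizenberg. \emph{Carleman's Formulas in Complex Analysis}. Kluwer, 1993.

\bibitem[BEK99]{BEK}
P.~Borwein, T.~Erd\'elyi and G.~K\'os. Littlewood-type problems on $[0,1]$. \emph{Proc. London Math. Soc.} 79:22--46, 1999.

\bibitem[DOS17]{DOS}
A.~De, R.~O'Donnell and R.~Servedio. Sharp bounds for population recovery. arXiv:1703.01474, 2017.

\bibitem[Erd14]{Erd}
T.~Erd\'elyi. Coppersmith--Rivlin type inequalities and the order of vanishing of polynomials at 1. arXiv:1406.2560, 2014.

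\bibitem[Goo49]{Goodman}
L.~A. Goodman. On the estimation of the number of classes in a population. \emph{Ann. Math. Statist.} 20:572--579, 1949.

\bibitem[GT56]{GT}
I.~J. Good and G.~H. Toulmin. The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} 43:45--63, 1956.

\bibitem[JPW20]{JPW}
S.~Jana, Y.~Polyanskiy and Y.~Wu. Extrapolating the profile of a finite population. In \emph{COLT}, 2020. arXiv:2005.10561.

\bibitem[MS13]{MS}
A.~Moitra and M.~Saks. A polynomial time algorithm for lossy population recovery. In \emph{FOCS}, 2013. arXiv:1302.1515.

\bibitem[PSW17]{PSW}
Y.~Polyanskiy, A.~T. Suresh and Y.~Wu. Sample complexity of population recovery. In \emph{COLT}, 2017. arXiv:1702.05574.

\bibitem[PW19]{PW}
Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.

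\bibitem[RRSS09]{RRSS}
S.~Raskhodnikova, D.~Ron, A.~Shpilka and A.~Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. \emph{SIAM J. Comput.} 39:813--842, 2009.

\bibitem[VV11]{VV}
G.~Valiant and P.~Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. In \emph{STOC}, 2011.

\bibitem[WY16]{WY}
Y.~Wu and P.~Yang. Sample complexity of the distinct elements problem. arXiv:1612.03375, 2016.

\bibitem[WY19]{WYsupp}
Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.} 47:857--883, 2019.

\end{thebibliography}
\end{document}
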